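\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\sL{\mathsf L}
\def\sM{\mathsf M}
\def\se{\mathsf e}
\def\sff{\mathsf f}
\def\sk{\mathsf k}
\def\l{\lambda}
\def\pt{\partial}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[$q$-holonomicity in the Frobenius coordinates]{The colored HOMFLY and
Kauffman polynomials are $q$-holonomic in the Frobenius coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the colored HOMFLY and Kauffman polynomials of a link are
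$q$-holonomic functions of the Frobenius coordinates of the colors, in every
Frobenius rank. In particular, the HOMFLY polynomial colored by power sums is
$q$-holonomic, which answers a question of Garoufalidis-Lauda-L\^e. For the
HOMFLY polynomial the result is sharp in two ways. First, it accounts for every
sequence of partitions along which the invariants of all links are
$q$-holonomic. Second, it cannot be made uniform in the Frobenius rank: a
nontrivial torus knot, or a knot whose Alexander polynomial is not a product of
cyclotomic polynomials, has no nonzero recursion in the skein algebra of the
torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Recursions for colored link polynomials}

Garoufalidis-L\^e proved in \cite{GL1} that the quantum invariants of a link,
for a fixed classical Lie algebra, are $q$-holonomic in the colors.
Garoufalidis \cite{Ga2} took up the problem of making the recursions
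independent of the rank of the Lie algebra. His main theorem states that the
HOMFLY polynomial is $q$-holonomic when every color is a single row, or every
color is a single column. The argument relied on an evaluation algorithm for
MOY graphs that turned out to be unavailable, see \cite[Sec.1.5]{GLL}.
Garoufalidis-Lauda-L\^e gave a complete proof, and allowed partitions with a
bounded number of rows, or with a bounded number of columns
\cite[Thm.1.1]{GLL}. To our knowledge this is the strongest result to date. It
leaves three questions open.
\begin{itemize}
\item
Which families of colors are $q$-holonomic? Hooks are not covered by
\cite{GLL}, and the case of power sums is posed there as Question 1.5.
\item
Is the colored Kauffman polynomial $q$-holonomic?
\item
Is there one recursion that is valid for all partitions at once?
\end{itemize}
We determine the $q$-holonomic sequences of partitions exactly, and answer the
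second question positively and the third negatively.

\subsection{Skein-valued recursions in mathematical physics}

The third question has a precise form in topological string theory. The HOMFLY
skein algebra of the torus, computed by Morton-Samuelson \cite{MS}, acts on the
skein module of the solid torus, which has the colors as a basis. A
{\em skein-valued recursion} of a knot is an element of this algebra that
annihilates the generating series of all its colored HOMFLY polynomials. Such
recursions were found for the unknot by Ekholm-Shende \cite{ES} and for the
Hopf link by Ekholm-Longhi-Nakamura \cite{ELN}, who also proposed a framework
for general links. In the Kauffman bracket skein theory nonzero recursions
always exist, even in the peripheral ideal \cite{BD}. Corollary \ref{cor.skein}
below shows that in the HOMFLY theory there are none for the $3_1$ and $4_1$
knots, among many others.

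\subsection{The colored HOMFLY and Kauffman polynomials}

Let $\BK=\BQ(a,q)$ and $z=q-q^{-1}$. The HOMFLY polynomial $X$ of framed
oriented links and the Kauffman polynomial $Y$ of framed links satisfy the
skein relations
$$
X_+-X_-=zX_0, \qquad Y_+-Y_-=z(Y_0-Y_\infty).
$$
Both equal $1$ on the empty link. A positive curl multiplies them by $a$, and a
split unknot by $\delta_X=(a-a^{-1})/z$ and $\delta_Y=1+\delta_X$ respectively.

Over $\BK$, each skein theory generates a semisimple ribbon category, whose
simple objects are the {\em colors}; see \cite{HM,We1,BB}. A HOMFLY color is a
pair of partitions $(\l,\mu)$, and we write $\l$ for $(\l,\emptyset)$. A
Kauffman color is a partition. We denote the colored invariants of a link $L$
by $X_L$ and $Y_L$. For fixed colors and large $N$, $X_L|_{a=q^N}$ is the
$U_q(\mathfrak{gl}_N)$ invariant and $Y_L|_{a=q^{2N}}$ is the
$U_q(\mathfrak{so}_{2N+1})$ invariant. If the colors are partitions, then
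$X_L\in\BQ(q)[a^{\pm1}]$ and $N$ need only be at least the number of rows.

The {\em Frobenius rank} of $\l$ is the number $d$ of boxes on its diagonal. Its
{\em Frobenius coordinates} are $\alpha_i=\l_i-i$ and $\beta_i=\l^T_i-i$ for
$1\le i\le d$, where $\l^T$ is the transpose. We write $\l=(\alpha|\beta)$.
This identifies the partitions of rank $d$ with the points of $\BZ^{2d}$ that
satisfy $\alpha_1>\dots>\alpha_d\ge0$ and $\beta_1>\dots>\beta_d\ge0$.

\subsection{Recursions and the $q$-Weyl algebra}
\label{sub.weyl}

The $q$-Weyl algebra is generated over $\BK$ by the operators
$\sM_i^{\pm1},\sL_i^{\pm1}$ on functions $f:\BZ^r\to\BK$, where $\sM_i$
multiplies by $q^{n_i}$ and $\sL_i$ replaces $n_i$ by $n_i+1$. The function $f$
is {\em $q$-holonomic} if the functions $\sM^b\sL^nf$ with all
$|b_i|,|n_i|\le D$ span a space of dimension $O(D^r)$. For $r=1$ this means
that $f$ has a nonzero recursion; see \cite[Sec.3]{GL2}. Functions on a subset
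of $\BZ^r$ are extended by zero.

We will use freely that $q$-holonomic functions are closed under sums,
products, integer affine substitutions, and summation over variables in which
the support is finite \cite[Sec.5]{GL2}. Starting from one-variable examples,
it follows that these are $q$-holonomic: indicator functions of systems of
affine inequalities, periodic functions, powers of $q$ with quadratic exponent,
$q$-binomials, and the functions
$(m,n)\mapsto\prod_{k=m}^n(1-cq^{ek})^{\pm1}$ for $c\in\BK$ and $e\in\BZ$, with
vanishing factors omitted.

Suppose that $f$ is a function of partitions $(\l_1,\dots,\l_N)$. An element $P$
of the $q$-Weyl algebra in $N$ variables is a {\em recursion} of $f$ if
$(Pf)(\l)=0$ whenever $\l_N$ and all $\l_i-\l_{i+1}$ are sufficiently large.
The {\em width} of $\sM^b\sL^n$ is the number of indices $i$ with
$(b_i,n_i)\ne(0,0)$, and the width of $P$ is the largest width of its
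monomials.

\subsection{Our results}

\begin{theorem}
\label{thm.1}
Let $L$ be a framed oriented link with $r$ components. For any fixed Frobenius
ranks of the partitions $\l^i$ and $\mu^i$, the invariants
$$
X_L\big((\l^1,\mu^1),\dots,(\l^r,\mu^r)\big) \qquad\text{and}\qquad
Y_L(\l^1,\dots,\l^r)
$$
are $q$-holonomic functions of the Frobenius coordinates.
\end{theorem}

The power sum is the combination of hooks
$p_n=\sum_{\alpha+\beta=n-1}(-1)^\beta(\alpha|\beta)$. Summing over hooks
answers \cite[Question 1.5]{GLL}.

\begin{corollary}
The function $(n_1,\dots,n_r)\mapsto X_L(p_{n_1},\dots,p_{n_r})$ is
$q$-holonomic.
\end{corollary}

\begin{remark}
Bounding the number of rows of $(\alpha|\beta)$ confines $\beta$ to a finite
set. Thus \cite[Thm.1.1]{GLL} is the part of Theorem \ref{thm.1} for $X_L$ and
ordinary partitions in which only half of the coordinates vary. Our proof uses
its one-row and one-column cases. For $Y_L$, we know of no earlier general
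result even for a single row.
\end{remark}

Theorem \ref{thm.1} has a converse.

\begin{theorem}
\label{thm.2}
For a sequence of partitions $\l(n)$, $n\in\BN$, the following are equivalent.
\begin{itemize}
\item[(a)]
$n\mapsto X_L(\l(n),\mu^2,\dots,\mu^r)$ is $q$-holonomic for every link $L$ and
all partitions $\mu^i$.
\item[(b)]
The same holds for the zero-framed positive Hopf link.
\item[(c)]
There is $D\ge1$ such that, for large $n$ in each residue class modulo $D$, the
Frobenius rank of $\l(n)$ is constant and its Frobenius coordinates are affine
functions of $n$.
\end{itemize}
\end{theorem}

The next theorem rules out recursions that are uniform in the color. Let
$\Delta_K$ be the symmetrized Alexander polynomial, with $\Delta_K(1)=1$.

\begin{theorem}
\label{thm.3}
Let $K$ be a zero-framed knot. Assume that $\Delta_K$ has a root which is not a
root of unity, or that $K$ is a nontrivial torus knot. Then every nonzero
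recursion of $X_K(\l_1,\dots,\l_N)$, or of its specialization to $a=q^N$, has
width greater than $N/6$.
\end{theorem}

Let $s_\l$ be the element of the skein module of the solid torus given by the
color $\l$.

\begin{corollary}
\label{cor.skein}
Let $K$ be as in Theorem \ref{thm.3} and let $u$ belong to the HOMFLY skein
algebra of the torus. Each of the following conditions implies that $u=0$.
\begin{itemize}
\item[(a)]
$X_K(u\cdot s_\l)=0$ for all partitions $\l$.
\item[(b)]
$u\cdot\sum_\l X_K(\l)s_\l=0$. Here the skein relations of the torus and the
solid torus may use a variable $a'$ independent of $a$, as in \cite{ELN}.
\end{itemize}
In particular, no nonzero $u$ annihilates the empty link in the HOMFLY skein
module of the exterior of $K$.
\end{corollary}

\section{Rows, columns and hooks}

\subsection{Reduction to rows and columns}

Theorem \ref{thm.1} follows from the next one, in which long rows and long
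columns occur together.

\begin{theorem}
\label{thm.mixed}
Color the $i$-th component of $L$ by the row $(n_i)$ for some values of $i$, and
by the column $(1^{n_i})$ for the others. Then $X_L$ and $Y_L$ are
$q$-holonomic in $(n_1,\dots,n_r)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.1}]
The invariants extend multilinearly to the Grothendieck ring $R$ of the colors,
taken over $\BK$. Coloring a component by a product amounts to replacing it by
parallel copies colored by the factors. Let $\Lambda$ be the ring of symmetric
functions. For $X$ we have $R=\Lambda\otimes\Lambda$, where the second factor,
marked by a star, corresponds to reversed orientation. For $Y$ we have
$R=\Lambda$. The colors are the universal characters \cite{Ko,KT}
\begin{equation}
\label{eq.univ}
s_{\l,\mu}=\sum_\zeta(-1)^{|\zeta|}s_{\l/\zeta}\,s^*_{\mu/\zeta^T},
\qquad
o_\l=\sum_{\zeta=(\gamma_1+1,\dots,\gamma_t+1|\gamma_1,\dots,\gamma_t)}
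(-1)^{|\zeta|/2}s_{\l/\zeta}.
\end{equation}

The {\em basic} sequences are $h_n,e_n,h_n^*,e_n^*$ for $X$, and
$o_{(n)},o_{(1^n)}$ for $Y$. They vanish for $n<0$. Call a function
$\BZ^s\to R$ {\em admissible} if it is a finite sum of functions
$$
n\mapsto\sum_{k\in\BZ^t}\phi(n,k)\,g_1(k_1)\cdots g_t(k_t),
$$
where the $g_i$ are basic and $\phi$ is $q$-holonomic with finite support in
$k$ for each $n$. Admissible functions are closed under sums, products, affine
substitutions, multiplication by $q$-holonomic scalars, and summation between
affine limits. By Theorem \ref{thm.mixed}, applied to finitely many parallels
of $L$, admissible colors give $q$-holonomic invariants.

It remains to see that the functions \eqref{eq.univ} are admissible. The
sequences $h_n$ and $e_n$ are admissible for $Y$ too, since
$h_n=\sum_{j\ge0}o_{(n-2j)}$ and $e_n=o_{(1^n)}$. Hence so are the hooks
$$
s_{(\alpha|\beta)}=\sum_{j=0}^\beta(-1)^jh_{\alpha+1+j}\,e_{\beta-j}.
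$$
If $\zeta=(\gamma|\epsilon)$ has rank $t$ and is contained in
$\l=(\alpha|\beta)$ of rank $d$, the formula of Lascoux-Pragacz
\cite[I.5, Ex.22]{Mac} gives a determinant of size $d+t\le 2d$:
$$
s_{\l/\zeta}=(-1)^t\det\begin{pmatrix}
(s_{(\alpha_i|\beta_j)}) & (h_{\alpha_i-\gamma_j})\\
(e_{\beta_j-\epsilon_i}) & 0
\end{pmatrix}.
$$
For each $t\le d$, the sums in \eqref{eq.univ} run over the Frobenius
coordinates of $\zeta$, which are bounded by affine inequalities, and the signs
are periodic. This proves admissibility.
\end{proof}

\subsection{Separating rows from columns}

The product of a row and a column has boundedly many summands. We use this to
pass rows through columns, at the cost of a bounded number of loops colored by
one box $\square$. For the HOMFLY theory, the same fact is behind the two-term
formula for mixed crossings in the webs of \cite{TVW}.

Let $\tau$ be the positive full twist of two parallel strands colored by $(m)$
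and $(1^n)$. Let $\Omega$ be the same two strands, untwisted, and encircled
positively by a loop colored by $\square$.

\begin{lemma}
\label{lem.cross}
In both theories there are $q$-holonomic functions $\gamma_j^\pm$ such that
$$
\tau^{\pm1}=\sum_{j=0}^3\gamma^\pm_j(m,n)\,\Omega^j
\qquad\text{for all } m,n\ge2.
$$
\end{lemma}

\begin{proof}
Let $c(x)$ be the content of a box $x$. On a strand colored by a partition
$\nu$, a curl acts by $\theta_\nu=\prod_{x\in\nu}aq^{2c(x)}$. An encircling
loop acts, for $X$ and $Y$ respectively, by
$$
\omega_\nu=\delta_X+z\sum_{x\in\nu}aq^{2c(x)},
\qquad
\omega_\nu=\delta_Y+z\sum_{x\in\nu}\big(aq^{2c(x)}-a^{-1}q^{-2c(x)}\big).
$$
Indeed, for large $N$ these specialize to $q^{\nu\cdot(\nu+2\rho)}$ and to the
character of the vector representation at $q^{2(\nu+\rho)}$.

For $X$, the product $(m)\otimes(1^n)$ is the sum of the first two hooks in the
following table. For $Y$ it is the sum of all four, by the Newell-Littlewood
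rule. Put $\eta=(m,1^{n-1})$ and $y_\nu=\theta_\nu/\theta_\eta$.
$$
\begin{array}{c|cccc}
\nu & (m+1,1^{n-1}) & (m,1^n) & (m,1^{n-2}) & (m-1,1^{n-1})\\ \hline
y_\nu & aq^{2m} & aq^{-2n} & a^{-1}q^{2n-2} & a^{-1}q^{2-2m}
\end{array}
$$
On the summand $\nu$, $\tau$ acts by
$\theta_\nu/(\theta_{(m)}\theta_{(1^n)})=y_\nu/a$. Moreover $\Omega$ acts by
$\omega_\nu$, which is $\omega_\eta+zy_\nu$ for $X$ and
$\omega_\eta+z(y_\nu-y_\nu^{-1})$ for $Y$. Therefore
$\omega_\nu-\omega_{\nu'}$ equals
$$
z(y_\nu-y_{\nu'})\qquad\text{or}\qquad
z(y_\nu-y_{\nu'})(1+y_\nu^{-1}y_{\nu'}^{-1}).
$$
For $\nu\ne\nu'$ and $m,n\ge2$ this is nonzero, and its reciprocal is
$q$-holonomic by Section \ref{sub.weyl}. Each $\omega_\nu$ is a Laurent
polynomial in $q^m$ and $q^n$, as one sees by summing a geometric series. Now
expand the interpolation formula
$$
\tau^{\pm1}=\sum_\nu(y_\nu/a)^{\pm1}\prod_{\nu'\ne\nu}
\frac{\Omega-\omega_{\nu'}}{\omega_\nu-\omega_{\nu'}}
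$$
in powers of $\Omega$.
\end{proof}

We also need the following theorem, which is proved in Section \ref{sec.spin}.

\begin{theorem}
\label{thm.col}
For every framed link, $Y_L((1^{n_1}),\dots,(1^{n_r}))$ is $q$-holonomic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.mixed}]
Let $W$ be $X$ or $Y$. Suppose first that all colors are rows or all are
columns. For $X$ the claim is in \cite[Thm.1.1]{GLL}. For $Y$ and columns it is
Theorem \ref{thm.col}. The automorphism $q\mapsto-q^{-1}$ fixes the skein
relations and transposes the colors. It preserves $q$-holonomicity, since it
conjugates $\sM_i^2$ to $\sM_i^{-2}$ and commutes with $\sL_i$. This settles
the case of $Y$ and rows.

In general, divide $\BN^r$ according to whether each variable is $0$, $1$ or at
least $2$. It suffices to treat $L=L'\cup L''\cup L_0$, where $L'$ is colored by
rows $(m_i)$ with $m_i\ge2$, $L''$ by columns $(1^{n_j})$ with $n_j\ge2$, and
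$L_0$ by $\square$. Fix a diagram of $L$. A crossing at which $L''$ passes over
$L'$ is the opposite crossing composed with $\tau^{\pm1}$. Apply Lemma
\ref{lem.cross} at all these crossings. This writes $W_L$ as a combination,
with $q$-holonomic coefficients, of the invariants of finitely many links that
do not depend on $m$ and $n$. In these links $L_0$ has been enlarged, and $L'$
lies entirely above $L''$.

We may thus assume that a sphere separates $L'$ from $L''$ and meets $L_0$
transversally. The two sides define vectors $T'(m)$ and $T''(n)$ in the skein
spaces of two balls with fixed marked points. These spaces are
finite-dimensional and are spanned by tangles colored by $\square$. Gluing
gives a bilinear pairing between them. Choose dual bases $u_i'$ and $u_i''$
modulo its two radicals. Then
$$
W_L=\langle T'(m),T''(n)\rangle
=\sum_i\langle T'(m),u''_i\rangle\,\langle u'_i,T''(n)\rangle .
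$$
Each first factor is a fixed linear combination of invariants of links colored
by rows only, and each second factor involves columns only. So every factor is
$q$-holonomic.
\end{proof}

\section{Spinors and the Kauffman polynomial}
\label{sec.spin}

Every exterior power of the vector representation of $\mathfrak{so}_{2N+1}$
occurs in the tensor square of the spin representation. We use this to compute
$Y_L$ in a quantum group of type $A$ whose rank depends only on $L$.

Put $w=q^{1/2}$, $v=-q^{-1}$ and $\kappa=1/(w+w^{-1})$, so that $v-v^{-1}=z$.
In this section quantum integers, binomials and divided powers have base $v$,
and we apply Section \ref{sub.weyl} over $\BQ(w)$, with $w$ in place of $q$.

\subsection{Two actions on spinors}

Let $U=U_q(\mathfrak{so}_{2N+1})$, $N\ge2$, with simple roots
$\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<N$ and
$\alpha_N=\varepsilon_N$. The generator $\sk_i$ acts on weight $\mu$ by
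$q^{\alpha_i\cdot\mu}$. The coproduct sends $\se_i$ to
$\se_i\otimes1+\sk_i\otimes\se_i$ and $\sff_i$ to
$\sff_i\otimes\sk_i^{-1}+1\otimes\sff_i$. The spin module $S$ has a basis
$x_\mu$, $\mu\in\{\pm\frac12\}^N$. The generators $\se_i$ and $\sff_i$ send
$x_\mu$ to $x_{\mu\pm\alpha_i}$, or to zero if there is no such vector. Recall
that
$$
S\otimes S=\Lambda_0\oplus\dots\oplus\Lambda_N,
$$
where $\Lambda_n$ has highest weight $\varepsilon_1+\dots+\varepsilon_n$ and
corresponds to the color $(1^n)$. Let $\pi_n$ be the projection onto
$\Lambda_n$, with $\pi_n=0$ unless $0\le n\le N$. By the standard formula for
the braiding in terms of Casimir eigenvalues (see \cite{LR}), the braiding of
$S\otimes S$ is
\begin{equation}
\label{eq.braid}
q^{N/4}\sum_{k=0}^N(-q)^{-k(k+1)/2}\,\pi_{N-k}.
\end{equation}

The basis of $S^{\otimes m}$ consists of $N\times m$ arrays of signs, with one
column per factor. The possible rows span a $U_v(\mathfrak{sl}_m)$-module, a sum
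of minuscule and trivial modules. In it, $E_j$ changes $(-+)$ in positions
$j,j+1$ to $(+-)$, $F_j$ does the reverse, and both kill the other patterns.
Further, $K_j$ acts by $v^h$, where $h=1,-1,0$ for $(+-)$, $(-+)$ and equal
signs. Tensoring the $N$ rows, with the coproduct as above, makes
$S^{\otimes m}$ a $U_v(\mathfrak{sl}_m)$-module.

The operator in the next lemma is, up to normalization, that of Wenzl
\cite{We2}. See Aboumrad \cite{Ab} for its relation to skew Howe duality. We
include the verification.

\begin{lemma}
\label{lem.B}
The operator $B=E+v^{-1}FK+\kappa K$ on $S\otimes S$ commutes with $U$.
\end{lemma}

\begin{proof}
Let $h_i$ be the value of $h$ in row $i$. Let $\sigma_i$ swap the signs in row
$i$ if they differ, and act by zero otherwise. Then
$$
B=\sum_{i=1}^Nv^{h_1+\dots+h_{i-1}}\sigma_i+\kappa\,v^{h_1+\dots+h_N},
$$
which commutes with all $\sk_i$.

For $i<N$, the operators $\se_i,\sff_i$ involve only rows $i,i+1$ and preserve
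$h_i+h_{i+1}$. So it suffices to consider $C=\sigma_1+v^{h_1}\sigma_2$ on
$2\times2$ arrays. The columns $\up=(+,-)$ and $\dn=(-,+)$ span the
two-dimensional module, while $I=(+,+)$ and $O=(-,-)$ are invariant. On the
product of an arrow with $I$ or $O$, in either order, $C$ is the flip. It kills
$II$, $OO$ and the summand spanned by $\up\up$, $\up\dn+q^{-1}\dn\up$,
$\dn\dn$. It maps $\up\dn$ and $\dn\up$ into the span of $IO$ and $OI$, and it
maps these two to multiples of the invariant vector $\dn\up+v\,\up\dn$. Hence
$C$ is a module map.

For $i=N$ it suffices to consider $\sigma+\kappa v^h$ on one row. It acts by
$\kappa$ on the summand spanned by $(++)$, $(+-)+w^{-1}(-+)$, $(--)$, and by
$-\kappa(q+1+q^{-1})$ on the invariant vector $(-+)-w^{-1}(+-)$.
\end{proof}

\subsection{Tame operators}

Fix $m=2g$. A family $A(N,n)$ of endomorphisms of $S^{\otimes2g}$, with
$n\in\BZ^r$, is {\em tame} if it is a finite sum of expressions
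$$
\sum_{k,h}\phi(N,n,k,h)\,G_1^{(k_1)}\cdots G_t^{(k_t)}1_h .
$$
Here the $G_i$ are fixed letters among the $E_j$ and $F_j$, $1_h$ is the
projection to the $U_v(\mathfrak{sl}_{2g})$-weight $h\in\BZ^{2g-1}$, $\phi$ is
$q$-holonomic, and the sum is over $0\le k_i\le N$ and $|h_j|\le N$. (Other
terms would act by zero.) Tame families are closed under sums, composition,
multiplication by $q$-holonomic scalars and summation between affine limits.

Let $x_+$ and $x_-$ be the highest and lowest basis vectors of $S$. Put
$\xi=x_+^{\otimes g}\otimes x_-^{\otimes g}$ and let $\xi^*$ be the functional
that takes the coefficient of $\xi$. The proof of the next lemma is the sorting
argument of \cite{GLL}.

\begin{lemma}
\label{lem.sort}
If $A$ is tame, then $\xi^*(A\xi)$ is $q$-holonomic in $(N,n)$.
\end{lemma}

\begin{proof}
The weight of $\xi$ is linear in $N$. So it suffices to show that
$\xi^*(G_1^{(k_1)}\cdots G_t^{(k_t)}\xi)$ is $q$-holonomic in $(N,k)$. We use
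induction on the number of pairs of letters in which an $E$ stands to the left
of an $F$. If there are none, the function is the indicator of $k=0$, since
$E_j\xi=0$ and $\xi^*F_j=0$. Otherwise some such pair is adjacent. If its
indices differ, the two letters commute. If they agree, we use
$$
E_j^{(k)}F_j^{(l)}1_h=\sum_{i=0}^{\min(k,l)}\qb{k-l+h_j}{i}
F_j^{(l-i)}E_j^{(k-i)}1_h ,
$$
where $h_j$ is a linear form in $N$ and the exponents further to the right.
\end{proof}

\begin{lemma}
\label{lem.proj}
The projections $\pi_n$, acting on two adjacent factors, form a tame family.
\end{lemma}

\begin{proof}
{\em Step 1: eigenvectors.} We diagonalize $B$ on the irreducible
$U_v(\mathfrak{sl}_2)$-module $V_d$ of highest weight $d$. This computation goes
back to Koornwinder \cite{Kw}. In the basis $u_i=F^{(i)}u_0$ we have
$$
Bu_i=[d-i+1]u_{i-1}+\kappa v^{d-2i}u_i+v^{d-2i-1}[i+1]u_{i+1}.
$$
Identify $V_d$ with the polynomials in $t$ of degree at most $d$ by
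$u_i=v^{i(i+1)/2}\qb{d}{i}t^i$. Then
$$
zt\,(Bf)(t)=(1-t^2)f(t)-(1-wv^dt)(1+w^{-1}v^dt)f(v^{-2}t).
$$
For $0\le j\le d$ put $y_j=wv^{d-2j}$ and
$$
f_j(t)=\sum_if_{j,i}t^i=\prod_{l=0}^{j-1}(1-wv^{d-2l}t)
\prod_{l=0}^{d-j-1}(1+w^{-1}v^{d-2l}t).
$$
We have
$(1-wv^dt)(1+w^{-1}v^dt)f_j(v^{-2}t)=(1-y_jt)(1+y_j^{-1}t)f_j(t)$. So $f_j$ is
an eigenvector with eigenvalue $(y_j-y_j^{-1})/z=b_{2j-d}$, where
$$
b_k=(-1)^k(q^{k+1/2}-q^{-k-1/2})/z=b_{-1-k}.
$$
Thus the eigenvalues of $B$ on $V_d$ are the distinct scalars $b_0,\dots,b_d$.

{\em Step 2: identifying $\pi_n$.} By Lemma \ref{lem.B}, $B$ is a scalar on
each $\Lambda_n$. The $U$-weight space of weight
$\varepsilon_1+\dots+\varepsilon_n$ in $S\otimes S$ meets exactly
$\Lambda_n,\dots,\Lambda_N$. As a $U_v(\mathfrak{sl}_2)$-module it is
$V_1^{\otimes(N-n)}$, so the eigenvalues of $B$ on it are $b_0,\dots,b_{N-n}$.
By descending induction on $n$, $B$ acts on $\Lambda_n$ by $b_{N-n}$. Hence on
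any copy of $V_d$, $\pi_n$ is the spectral projection $\Pi_j$ onto $f_j$ with
$2j-d\in\{N-n,\,n-N-1\}$, and is zero if there is no such $j$.

{\em Step 3: the entries of $\Pi_j$.} The matrix of $B$ in the basis $t^i$ is
tridiagonal. The coefficients of $t^{i-1}$ and $t^{i+1}$ in $Bt^i$ are
$A_i=(1-v^{-2i})/z$ and $C_i=(v^{2d-2i}-1)/z$. So $B$ is self-adjoint for the
diagonal form with $\langle t^l,t^l\rangle=g_l=\prod_{i=0}^{l-1}A_{i+1}/C_i$.
It follows that $\Pi_jt^l=c_jg_lf_{j,l}\,f_j$ for a scalar $c_j$. On the other
hand $\Pi_j=\prod_{i\ne j}(B-b_{2i-d})/(b_{2j-d}-b_{2i-d})$. Comparing the
coefficients of $t^d$ in $\Pi_j1$ gives
$$
c_j=\frac{C_0\cdots C_{d-1}}{f_{j,d}}
\prod_{0\le i\le d,\ i\ne j}\frac{z}{(y_j-y_i)(1+y_i^{-1}y_j^{-1})}.
$$
Here $f_{j,d}$ is a signed power of $w$ with quadratic exponent, so $c_j$ and
$g_l$ are products of functions listed in Section \ref{sub.weyl}. The
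coefficients $f_{j,i}$ are $q$-holonomic by the $q$-binomial theorem. Therefore
the $(i,l)$ entry of $\Pi_j$ in the basis $u_0,\dots,u_d$ is $q$-holonomic in
$(d,j,i,l)$.

{\em Step 4: matrix units.} On vectors of weight $d\ge0$, the extremal projector
$$
\mathsf P_d=\sum_{k\ge0}(-1)^k\qb{d+k+1}{k}^{-1}F^{(k)}E^{(k)}1_d
$$
fixes the kernel of $E$ and kills the image of $F$. For $0\le i,l\le d$, the
tame operator $\qb{d}{l}^{-1}F^{(i)}\mathsf P_dE^{(l)}$ therefore sends $u_l$ to
$u_i$ in every copy of $V_d$. It kills the other basis vectors of $V_d$ and all
$V_{d'}$ with $d'\ne d$. Multiplying by the entries of Step 3 and summing over
$d\le N$ and over $j,i,l$ as above gives $\pi_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.col}}

Write $Y(n)$ for the function in the theorem. For fixed $n$ and large $N$,
$Y(n)|_{a=q^{2N}}$ is the invariant of the $2$-parallel of $L$ colored by $S$,
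with $\pi_{n_i}$ inserted once in the $i$-th pair of strands. Draw this graph,
with the blackboard framing, as a plat on $2g$ strands. That is, there are $g$
adjacent cups, then a word in crossings and insertions on upward strands, then
$g$ adjacent caps. To obtain it, double a plat diagram of $L$ and separate the
nested cups and caps by Reidemeister II moves. The word does not depend on $N$
or $n$.

Use an isomorphism $S\cong S^*$ on the downward strands. By naturality each
crossing becomes \eqref{eq.braid} or its inverse. Each cup becomes a nonzero
invariant vector of $S\otimes S$ and each cap a nonzero invariant form. Both
are unique up to scalars and are nondegenerate. So they are nonzero multiples
of $\pi_0(x_+\otimes x_-)$ and of $(x_+\otimes x_-)^*\pi_0$.

The operator $F_j^{(N)}$ turns adjacent factors $x_+\otimes x_-$ into a nonzero
multiple of $x_-\otimes x_+$, and $E_j^{(N)}$ does the reverse. Hence, up to
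nonzero scalars, $(x_+\otimes x_-)^{\otimes g}$ is a fixed word in the
$F_j^{(N)}$ applied to $\xi$, and its coefficient functional is $\xi^*$ composed
with a fixed word in the $E_j^{(N)}$. By Lemmas \ref{lem.sort} and
\ref{lem.proj}, there are a $q$-holonomic function $G$ on $\BZ^{1+r}$ and
scalars $c(N)\ne0$ such that, for each $n\in\BZ^r$,
$$
G(N,n)=c(N)\,Y(n)|_{a=q^{2N}}\qquad\text{for all large }N.
$$

It remains to pass from $N$ to $a$. Let $P_1,\dots,P_t$ be monomials in
$\sM_i,\sL_i$, $1\le i\le r$, with exponents bounded by $D$, such that the $P_iY$
are linearly independent over $\BK$. They remain so over $\BK(w)$. We claim
that the functions $q^{2Nj}P_iG$, $0\le j\le D$, are linearly independent over
$\BQ(w)$. A relation has the form $\sum_i\phi_i(q^{2N})P_iG=0$ with polynomials
$\phi_i$. For each $n$, the rational function $\sum_i\phi_i(a)(P_iY)(n)$ then
vanishes at infinitely many values of $a$. So it is zero, and all $\phi_i$
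vanish. Since $G$ is $q$-holonomic, the claim gives $(D+1)t=O(D^{r+1})$, that
is, $t=O(D^r)$. \qed

\section{Sequences of colors}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Assume (c). By Theorem \ref{thm.1} and affine substitution, the sequence in (a)
is eventually $q$-holonomic on each residue class. Interlacing finitely many
$q$-holonomic sequences and changing finitely many values preserves
$q$-holonomicity, so (a) holds. Clearly (a) implies (b).

Assume (b). We use the theorem of Garoufalidis \cite[Thm.1.1]{Ga1} that the
order at $q=0$ of a $q$-holonomic sequence in $\BQ(q)^\times$ is eventually a
quasi-polynomial. Replacing $q$ by $q^{-1}$, the same holds for the degree in
$q$. We may apply this after setting $a=a_0$ for any $a_0\in\BQ(q)^\times$,
because a recursion can be scaled by a power of $a-a_0$ so that it specializes
to a nonzero one.

With the second color empty, (b) says that the invariant of the unknot $O$,
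$$
X_O(\l)=\prod_{x\in\l}\frac{aq^{c(x)}-a^{-1}q^{-c(x)}}{q^{h(x)}-q^{-h(x)}},
$$
is $q$-holonomic along $\l(n)$. Here $h(x)$ is the hook length. The degree of
$X_O(\l)$ in $a$ is $|\l|$. For large $n$, a recursion bounds the $a$-degree of
the $n$-th term by a constant plus the largest $a$-degree of the preceding
terms. Hence $|\l(n)|=O(n)$, and the Frobenius rank $d(n)$ is $O(\sqrt n)$.

Now compare the orders at $q=0$ for $a=2$ and for $a=1+q$. The numerator of a
box of content $c\ne0$ has order $-|c|$ in both cases. For $c=0$ it has order
$0$ in the first case and $1$ in the second. So $d(n)$ is the difference of the
two orders, and is eventually a quasi-polynomial. Being $O(\sqrt n)$, it is
eventually periodic. Passing to arithmetic progressions, we may assume that
$d(n)=d$ is constant.

For the Hopf link $H$ we have, with coefficients expanded in powers of $q^{-1}$,
$$
\sum_{k\ge0}\frac{X_H(\l,(1^k))}{X_O(\l)}\,t^k
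=\prod_{i\ge1}\frac{1+aq^{2\l_i-2i+1}t}{1+a^{-1}q^{1-2i}t}.
$$
Indeed, at $a=q^N$ with $N$ large the right side is
$\prod_{i\le N}(1+q^{2\l_i+N+1-2i}t)$, which is the usual $\mathfrak{gl}_N$
formula. The exponents $2\l_i-2i+1$ decrease strictly and are positive for
$i\le d$, while the exponents $1-2i$ are negative. Thus for $a=2$ and $k\le d$,
the coefficient of $t^k$ has degree $\sum_{i\le k}(2\alpha_i+1)$ in $q$. It
follows that every $\alpha_i(n)$ is eventually a quasi-polynomial, of degree at
most one because $|\l(n)|=O(n)$. The sequence $\l(n)^T$ also satisfies (b), by
the symmetry $q\mapsto-q^{-1}$. So the same holds for $\beta_i(n)$.
\end{proof}

\section{The width of a recursion}

As $q\to1$, a recursion degenerates to a differential equation for a function
with poles at the roots of $\Delta_K$. We show that an operator of small width
cannot cancel these poles.

\subsection{A formal power series}

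Fix $N$ and let $J(\l)=X_K(\l)|_{a=q^N}$. Put $q=e^\hbar$ and $\ell=\l+\rho$,
where $\rho_i=(N+1)/2-i$. We use the Melvin-Morton-Rozansky theorem for
$\mathfrak{sl}_N$, proved by Bar-Natan and Garoufalidis \cite{BG}. It states
that $J(\l)$, divided by its value for the unknot, equals
$\sum_jc_j(\ell)\hbar^j$, where $c_j$ is a symmetric, translation invariant
polynomial of degree at most $j$. Moreover, the degree $j$ parts of the
$c_j(x)$ add up to $\prod_{i<i'}\Delta_K(e^{2(x_i-x_{i'})})^{-1}$. Consequently
$$
Z(x,\hbar)=\prod_{i<i'}2\sinh(x_i-x_{i'})\cdot\sum_jc_j(x/\hbar)\hbar^j
$$
lies in $\BC[[x_1,\dots,x_N,\hbar]]$, is antisymmetric, and is killed by
$\pt_1+\dots+\pt_N$. By the Weyl dimension formula,
$Z(\hbar\ell,\hbar)\doteq J(\l)$, where $\doteq$ denotes equality up to a
nonzero factor independent of $\l$. Finally,
$$
Z_0(x):=Z(x,0)=\prod_{i<i'}
\frac{2\sinh(x_i-x_{i'})}{\Delta_K(e^{2(x_i-x_{i'})})}
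$$
is meromorphic on $\BC^N$.

Let $\sL_i$ act on power series by $e^{\hbar\pt_i}$, and let $\sM_i$ act by
$q^{-\rho_i}T_i$, where $T_i=e^{x_i}$.

\begin{lemma}
\label{lem.sym}
If Theorem \ref{thm.3} fails for $K$ and $N$, then $PZ=0$ for a nonzero
$S_N$-invariant operator $P=\sum P_{b,n}T^b\sL^n$ of width $k\le N/3$, with
$P_{b,n}\in\BQ[q^{\pm1/2}]$.
\end{lemma}

\begin{proof}
A nonzero recursion of $X_K$, scaled by a power of $a-q^N$, specializes to one
of $J$. So let $P$ be a nonzero recursion of $J$ of width at most $N/6$, with
denominators cleared. Each homogeneous component of $PZ$ vanishes at $(\ell,1)$
for a Zariski dense set of $\ell$, hence $PZ=0$. Multiply $P$ on the left by
the inverse of one of its monomials. This at most doubles the width, and makes
the constant term nonzero. Then average over the permutations of the $x_i$. The
constant term is unchanged, and the result kills the antisymmetric series $Z$.
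\end{proof}

We fix $P$ and $k$ as in the lemma and derive a contradiction.

\subsection{Chains of poles}

Choose roots $\zeta_1=e^{2\xi_1}$ and $\zeta_2=e^{2\xi_2}$ of $\Delta_K$ whose
product is neither $1$ nor a root of $\Delta_K$, as follows. If $\Delta_K$ has a
root $\zeta$ which is not a root of unity, let $\zeta_1=\zeta_2$ be the last
root of $\Delta_K$ in the sequence $\zeta,\zeta^2,\zeta^4,\dots$, and take
$\xi_1=\xi_2$. For the $(r,s)$ torus knot with $r\ge2$ and $|s|\ge3$, take
$\zeta_{1},\zeta_2=e^{2\pi i(1/s\pm1/r)}$.

Group the first $3k$ coordinates of $x\in\BC^N$ into consecutive triples. Call a
triple a {\em chain} if it has the form $(t,t+\xi_1,t+\xi_1+\xi_2)$. Suppose
that some prescribed triples of $x^0$ are chains and that $x^0$ is otherwise
generic. Then near $x^0$,
\begin{equation}
\label{eq.pole}
Z_0=g\prod_l\eta_l^{-e_l},\qquad e_l\ge1,
\end{equation}
where $g$ is holomorphic with $g(x^0)\ne0$. The $\eta_l$ are the independent
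affine functions $x_{3i-1}-x_{3i-2}-\xi_1$ and $x_{3i}-x_{3i-1}-\xi_2$ that
define the chains.

\subsection{Proof of Theorem \ref{thm.3}: a root that is not a root of unity}

Expand $P=\sum_j\hbar^jP_j(T,\pt)$ with the derivatives on the right. Each
$P_j(T,y)\in\BC[T^{\pm1},y]$ is $S_N$-invariant, and each of its monomials
involves at most $k$ indices. Let $\mathcal H$ be the hyperplane
$y_1+\dots+y_N=0$.

{\em Step 1: a differential equation.} Two exponents $n$ occurring in $P$
differ in at most $2k<N$ places. So distinct exponents give distinct linear
forms $n\cdot y$ on $\mathcal H$. By linear independence of exponentials,
$\sum P_{b,n}T^be^{\hbar n\cdot y}$ is not identically zero for
$y\in\mathcal H$. Let $j$ be least such that $P_j$ does not vanish identically
for $y\in\mathcal H$. A polynomial that does vanish there is divisible by
$\sum y_i$, so the corresponding operator kills $Z$ and $Z_0$. Hence
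$P_jZ_0=0$. Discard the $y$-homogeneous components of $P_j$ that vanish on
$\mathcal H$. We obtain a differential operator that kills $Z_0$, whose
principal symbol $\sigma(T,y)$ is $S_N$-invariant, has width at most $k$, and
does not vanish identically on $\mathcal H$.

By induction on the width, $\sigma$ is a polynomial of degree at most $k$ in the
power sums $p_{b,c}=\sum_iT_i^by_i^c$ with $(b,c)\ne(0,0)$. Since $p_{0,1}=0$ on
$\mathcal H$, we have there
$$
\sigma=\Phi\big((p_{b,c})_{(b,c)\in I}\big),\qquad \Phi\ne0,\qquad
\deg\Phi\le k,
$$
for a finite set $I\subset(\BZ\times\BN)\setminus\{(0,0),(0,1)\}$.

{\em Step 2: zeros of the symbol.} At a point $x^0$ as in \eqref{eq.pole},
complete the $\eta_l$ to affine coordinates centered at $x^0$. The part of
lowest total degree in the differential equation is
$\sigma(e^{x^0},\pt)\prod_l\eta_l^{-e_l}=0$. Distinct monomials in the
$\pt/\pt\eta_l$ take $\prod_l\eta_l^{-e_l}$ to linearly independent functions.
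Therefore $\sigma(e^{x^0},y)=0$ for all $y$ in the span of the $d\eta_l$.

Call a triple of pairs $(x_i,y_i)$ {\em good} if either all three $y_i$ are zero,
or the $x_i$ form a chain and the $y_i$ add up to zero. By continuity, $\sigma$
vanishes whenever the first $k$ triples are good and the remaining $y_i$ are
zero. All these $y$ lie in $\mathcal H$. Let $\mathcal V\subset\BC^I$ be the set
of vectors of power sums of single good triples. Fixing the remaining $x_i$, we
find a vector $u_0$ such that
$$
\Phi(u_0+u_1+\dots+u_k)=0\qquad\text{for all }u_1,\dots,u_k\in\mathcal V .
$$
Let $d=\deg\Phi$, and take a difference in each of $u_1,\dots,u_d$. This shows
that the polarization of the degree $d$ part of $\Phi$ vanishes on differences
of elements of $\mathcal V$. To reach a contradiction, it remains to show that
these differences span $\BC^I$.

{\em Step 3: spanning.} Suppose that $\sum_I\gamma_{b,c}\,p_{b,c}$ is constant on
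good triples. The triples with $y=0$ give $\gamma_{b,0}=0$. On chains, separate
the powers of $e^t$ and the degrees in $y$. For $c\ge1$ we get
$$
\gamma_{b,c}\,\big(y_1^c+e^{b\xi_1}y_2^c+e^{2b\xi_1}(-y_1-y_2)^c\big)=0 .
$$
If $c\ge2$, the bracket has a nonzero coefficient at $y_1^{c-1}y_2$. If $c=1$,
then $b\ne0$, and the coefficient $1-\zeta_1^b$ of $y_1$ is nonzero. So all
$\gamma_{b,c}$ vanish. \qed

\subsection{Proof of Theorem \ref{thm.3}: torus knots}

Here the case $c=1$ of Step 3 fails, but $Z$ is known exactly. Let $K$ be the
$(r,s)$ torus knot and put
$A_\nu(x)=\sum_{w\in S_N}\mathrm{sgn}(w)e^{2w(\nu)\cdot x}$. Then
$Z_0(x)=A_\rho(rx)A_\rho(sx)/A_\rho(rsx)$. The operator
$\Gamma_c=\exp(\frac{c\hbar}4\sum_i\pt_i^2)$ satisfies
\begin{equation}
\label{eq.gauss}
\Gamma_c(e^{2\nu\cdot x}f)(0)=q^{c|\nu|^2}(\Gamma_cf)(c\hbar\nu).
\end{equation}
In this notation the Rosso-Jones formula \cite{RJ} reads
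$$
J(\l)\doteq q^{-rs|\ell|^2}(\Gamma_{s/r}f)(\hbar\rho),\qquad
f(x)=A_\ell(rx)A_\rho(x)/A_\rho(rx).
$$
Note that $A_\rho(rx/s)f(x)=A_\ell(rx)Z_0(x/s)$, and that $f$ and $Z_0$ are
antisymmetric. Applying \eqref{eq.gauss} with $\nu=r\rho/s$ and with
$\nu=r\ell$, we get
$$
(\Gamma_{s/r}f)(\hbar\rho)\doteq
\Gamma_{s/r}\big(A_\ell(rx)Z_0(x/s)\big)(0)\doteq
q^{rs|\ell|^2}(\Gamma_{1/rs}Z_0)(\hbar\ell).
$$
Thus $Z$ is $\Gamma_{1/rs}Z_0$ times a nonzero series in $\hbar$, which is the
familiar Gaussian formula for torus knots.

The map $Q\mapsto\Gamma_{1/rs}^{-1}Q\,\Gamma_{1/rs}$ fixes $\sL_i$ and sends $T_i$
to a multiple of $T_ie^{-\hbar\pt_i/2rs}$. It takes $P$ to a nonzero
$S_N$-invariant operator of width $k$ that kills $Z_0$:
\begin{equation}
\label{eq.exact}
\sum_{n\in\BQ^N}Q_n(T)\,Z_0(x+\hbar n)=0 .
\end{equation}
This finite sum is meromorphic in $(x,\hbar)$, so we may fix a small generic
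$\hbar\ne0$.

Among the $n$ with $Q_n\ne0$, choose one with the largest number $j\le k$ of
nonzero entries. By symmetry we may place them at $1,4,\dots,3j-2$. Take $x^0$
such that the first $j$ triples of $x^0+\hbar n$ are chains, and otherwise
generic. Near $x^0$, every term of \eqref{eq.exact} has at most the $2j$ polar
hyperplanes that \eqref{eq.pole} gives for $Z_0(x+\hbar n)$, with at most the
same orders. The function $Z_0(x+\hbar n')$ has all of them only if $n'-n$ is
constant on each of the $j$ triples. In that case $n'$ has a nonzero entry in
each triple, and at least two in a triple where it differs from $n$. So $n'=n$
by maximality. Taking the most singular coefficient in \eqref{eq.exact} gives
$Q_n(e^{x^0})=0$.

The variables $T_1,T_4,\dots,T_{3j-2}$ and $T_{3j+1},\dots,T_N$ are
unconstrained here. The polynomial $Q_n$ is symmetric in the variables other
than $T_1,T_4,\dots,T_{3j-2}$. Let $e$ be the largest number of these other
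variables in a monomial of $Q_n$. Then $e\le k-j\le N-3j$. So some monomial in
exactly $e$ of the variables $T_{3j+1},\dots,T_N$ has a nonzero coefficient in
$Q_n$. By maximality of $e$, this coefficient involves only
$T_1,T_4,\dots,T_{3j-2}$. This contradicts $Q_n(e^{x^0})=0$. \qed

\subsection{Proof of Corollary \ref{cor.skein}}

By \cite{MS}, the skein algebra of the torus is generated by elements $D_x$,
$x\in\BZ^2\setminus\{0\}$, with
$$
[D_x,D_y]=(q^{\det(x,y)}-q^{-\det(x,y)})D_{x+y}.
$$
On the solid torus, $D_{0,n}$ multiplies by $p_n$ and $D_{m,0}$ adds a meridian
colored by $p_m$, where $p_{-n}=p_n^*$. Suppose that $u\ne0$. Write it as a
combination of ordered monomials in the $D_x$, and let $k$ be the largest length
that occurs.

Set the framing variable of the torus ($a$ or $a'$) equal to $q^N$. Take
$N>6k$ so large that the nonzero coefficients of $u$ remain finite and nonzero.
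The $\mathfrak{gl}_N$ theory maps the skein of the solid torus to symmetric
Laurent polynomials in $t_1,\dots,t_N$, sending $p_n$ to $\sum_it_i^n$, and its
link invariants factor through this map. The meridian $D_{m,0}$ multiplies the
character of highest weight $\l$ by $\sum_iq^{2m\ell_i}$. After multiplication
by the Weyl denominator, $D_{0,n}$ and $D_{m,0}$ thus act by $\sum_it_i^n$ and
$\sum_iS_i^{2m}$, where $S_i$ replaces $t_i$ by $qt_i$. By the commutation
relation, $D_{m,n}$ acts by a nonzero multiple of $\sum_it_i^nS_i^{2m}$.

Hence $u$ acts by a symmetric operator $\sum_{n\in\BZ^N}t^nu_n(S)$ of width at
most $k$. This operator is nonzero, because any monomial of width $k$ in the
action of $D_{x_1}\cdots D_{x_k}$ determines the multiset $\{x_1,\dots,x_k\}$.
When $\l_N$ and all $\l_i-\l_{i+1}$ are large, it sends $s_\l$ to
$\sum_nu_n(q^\ell)s_{\l+n}$. For such $\l$, conditions (a) and (b) give
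respectively
$$
\sum_nu_n(q^{\ell})J(\l+n)=0,\qquad \sum_nu_n(q^{\ell-n})X_K(\l-n)=0,
$$
with $J$ in place of $X_K$ if $a'=a$. These are nonzero recursions of width at
most $N/6$, contrary to Theorem \ref{thm.3}. Finally, an element that
annihilates the empty link in the exterior of $K$ satisfies (a). \qed

\section{Computations and questions}

The proof of Theorem \ref{thm.1} is constructive. Together with the algorithm of
\cite{GLL}, it writes each invariant as a terminating multisum of the
elementary functions of Section \ref{sub.weyl}. The number of summation
variables depends only on the diagram and on the Frobenius ranks. We have not
computed the resulting recursions in examples.

Theorem \ref{thm.3} needs some hypothesis on $K$, since the unknot has a
skein-valued recursion \cite{ES}. We do not know whether it holds for all
nontrivial knots. That would imply that the colored HOMFLY polynomial detects
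the unknot. The cases left open are the knots, other than torus knots, whose
Alexander polynomial is $1$ or a product of cyclotomic polynomials.

Our results do not address the specialization of the recursions to $q=1$, which
is the subject of the conjecture in \cite{Ga2}. For recent work relating it to
knot contact homology, see \cite{WZ}.

\end{document}
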